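\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\hl}{\mathfrak h}
\newcommand{\eps}{\varepsilon}

\title{Long range random walks on groups of polynomial growth via weighted word-lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Kumagai, Saloff-Coste, Wang and Zheng determined the return probability of random walks that make long jumps along several subgroups of a group of polynomial growth. We give a short, self-contained proof of their theorem, based on using a different weighted word-length at each time scale. The proof does not need their assumption that the tails of the jumps can be ordered. It also yields their near-diagonal estimates and the H\"older continuity of caloric functions.
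\end{abstract}

\section{Introduction}

\subsection{Random walks and word-length}

Let $\mu$ be a symmetric probability measure on a finitely generated group $G$ with identity $e$. Multiplying on the right by independent elements of law $\mu$ produces a random walk $(X_n)$. If $X_0=e$, the law of $X_n$ is the convolution power $\mu^{(n)}$.

The group has polynomial volume growth of degree $d$ if its word-length ball of radius $r\ge1$ has cardinality comparable to $r^d$. On such a group, a theorem of Varopoulos \cite{Var} says that $\mu^{(2n)}(e)$ is comparable to $n^{-d/2}$ when the support of $\mu$ is finite and generating; see also \cite{HSC}. Thus the return probability is the reciprocal of the volume of the ball in which the walk typically lies. For walks with long jumps, the difficulty is to find the right balls and to count their elements.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $G$, on $\mu$, and on fixed choices such as generating sets. Any other dependence is shown by a subscript.

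\subsection{Random walks with long range jumps}

The following class was introduced by Chen, Kumagai, Saloff-Coste, Wang and Zheng \cite{CKSWZ}.

\begin{defin}
Let $G$ have polynomial volume growth. We write $\mu\in\mathcal P(G,\mathrm{reg})$ if $\mu(e)>0$, the support of $\mu$ generates $G$, and $\mu=\sum_{i=0}^kp_i\mu_i$ is a convex combination of symmetric probability measures of the following kind. The measure $\mu_0$ has finite support. For $i\ge1$, we have $p_i>0$, and $\mu_i$ is carried by a subgroup $H_i$ with word-length $|\cdot|_i$ and growth degree $d_i$, on which
\[
\mu_i(h)\asymp\big[(1+|h|_i)^{d_i}\phi_i(1+|h|_i)\big]^{-1}.
\]
Here $\phi_i:[0,\infty)\to(0,\infty)$ is increasing and regularly varying of index $\alpha_i>0$.
\end{defin}

For power laws, their main result reads as follows.

\begin{theo}[{\cite[Theorem 1.8]{CKSWZ}}]\label{th-power}
Let $\mu\in\mathcal P(G,\mathrm{reg})$ with $\phi_i(r)=(1+r)^{\alpha_i}$ and $0<\alpha_i<2$. There is $d\ge0$ such that $\mu^{(n)}(e)\asymp(1+n)^{-d}$ for all $n\ge0$.
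\end{theo}

The general form, \cite[Theorem 4.3]{CKSWZ}, is
\[
\mu^{(n)}(e)\asymp1/\F(n)
\]
with an explicit function $\F$, together with a matching estimate of the spectral profile. It is stated for a subclass $\mathcal P_\preceq(G,\mathrm{reg})$, in which the scale functions attached to the $\mu_i$ are totally ordered. We prove it for all of $\mathcal P(G,\mathrm{reg})$ in Theorem \ref{th-main}.

The proof in \cite{CKSWZ} rests on the volume and approximate coordinate theorems of Saloff-Coste and Zheng \cite[Theorems 2.10 and 3.2]{SCZ}. The later papers \cite{SZ1,SZ2} take their geometry from the same source. We use none of the results of these papers. Three changes shorten the argument.

First, we freeze the time scale $t$ and charge each letter the reciprocal of the number of times it may be used at that scale. The resulting length $\ell_t$ satisfies the triangle inequality. Hence $(1-\ell_t)_+$ is a Lipschitz test function, and no smoothing of weight functions is needed.

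Second, we list all commutators by their numerical weights at time $t$. Conjugation by a commutator of weight $w$ stretches the length built from the later ones by at most $1+1/w$. A word of cost $r$ contains that commutator at most $rw$ times, so moving it to the front stretches the rest by at most $\exp(r)$. This gives the volume upper bound in a few lines. Together with the bilinearity of commutators, it replaces the theorems of \cite{SCZ}.

Third, H\"older continuity follows directly from an $L^2$ estimate and an exit time estimate. The hitting estimates and the oscillation iteration of \cite[Section 6]{CKSWZ} are not needed.

The choice of generators and the passage to a nilpotent subgroup are those of \cite{CKSWZ}. Our two algebraic lemmas descend from Hall's collecting process and the classical growth estimates \cite{Bass,Gui}. The length $\ell_t$ is a variant of the norm of a nilprogression, whose second moment Tao \cite{Tao} uses to bound return probabilities from below. See \cite{TT} for more on nilprogressions. Other sources are credited where they are used.

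\subsection{Dirichlet forms and spectral profiles}

Put $Tf=f*\mu$, so that $Tf(x)=\sum_yf(xy)\mu(y)$, and
\[
\E(f)=\langle(I-T)f,f\rangle=\frac12\sum_{y\in G}\|f(\cdot\,y)-f\|_2^2\,\mu(y).
\]
The spectral profile $\Lambda(v)$, $v\ge1$, is the infimum of $\E(f)/\|f\|_2^2$ over non-zero $f$ supported on at most $v$ points. The operator $T$ is self-adjoint, with spectrum in $[-1+2\mu(e),1]$. By the spectral theorem,
\begin{equation}\label{spec}
\|(I-T)T^nf\|_2\lesssim n^{-1}\|f\|_2,\qquad \E(T^nf)\lesssim n^{-1}\|f\|_2^2\qquad(n\ge1).
\end{equation}

We rely on the following classical facts.
\begin{itemize}
\item By Gromov's theorem \cite{Gro}, $G$ has a normal nilpotent subgroup $N$ of finite index. All subgroups of $N$ are finitely generated. The Hirsch length $\hl$ of such a subgroup is the number of infinite factors in any subnormal series with cyclic factors.
\item If $\phi>0$ is non-decreasing and regularly varying of index $\alpha>0$, there are $a,b>0$ with $(R/r)^a\lesssim\phi(R)/\phi(r)\lesssim(R/r)^b$ for $1\le r\le R$ (Potter). Also $\int_0^rs\,ds/\phi(s)$ is regularly varying of index $\max\{2-\alpha,0\}$ (Karamata). See \cite[Section 1.5]{BGT}.
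\end{itemize}

\subsection{Guide to the reader}

Section \ref{s-geo} contains all the group theory. Sections \ref{s-up} and \ref{s-low} prove the two halves of the main theorem. Sections \ref{s-con} and \ref{s-hol} derive the other two principal results of \cite{CKSWZ}, namely their Theorems 5.5 and 6.8. References to \cite{CKSWZ} use the numbering of the arXiv version.

\section{Geometries adapted to the walk}\label{s-geo}

\subsection{Weights, lengths and the volume function}

For $r\ge1$ set
\[
\Phi_0(r)=r^2,\qquad \Phi_i(r)=r^2\Big/\int_0^r\frac{2s\,ds}{\phi_i(s)}\quad(1\le i\le k).
\]
For $i\ge1$ we have $1/\Phi_i(r)=\int_0^12u\,du/\phi_i(ru)$, so $\Phi_i$ is non-decreasing and $\Phi_i\le\phi_i$. Moreover, $\Phi_i$ is regularly varying of index $\min\{\alpha_i,2\}$, and $\Phi_i(r)/r^2$ decreases.

For $t\ge1$ and $0\le i\le k$, let $L_i(t)$ be the least integer $r\ge2$ with $\Phi_i(r)>t$. The properties just listed give $D_0>0$ such that
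\begin{equation}\label{L}
\Phi_i(L_i(t))\asymp t,\qquad \lambda^{1/2}\lesssim\frac{L_i(\lambda t)}{L_i(t)}\lesssim\lambda^{D_0}\qquad(t,\lambda\ge1).
\end{equation}
In particular $L_i(t)\gtrsim\sqrt t\asymp L_0(t)$.

Fix finite symmetric generating sets $S_0$ of $G$ and $S_i$ of $N\cap H_i$, $1\le i\le k$. Put $H_0=G$, and let $|\cdot|_0$ be the word-length for $S_0$.

\begin{defin}[Geometry on $G$]
For $t\ge1$, give each letter of $S_i$ the cost $1/L_i(t)$. Let $\ell_t(g)$ be the least total cost of a word representing $g$. Set $\|e\|=0$ and
\[
\|g\|=\min\{t\ge1:\ell_t(g)\le1\}\quad(g\ne e),\qquad B(t)=\{g:\|g\|\le t\}.
\]
\end{defin}

The function $\ell_t$ is symmetric and subadditive, and $B(t)=\{\ell_t\le1\}$ for $t\ge1$. By \eqref{L} we may fix $A\ge1$ such that
\begin{equation}\label{A}
\ell_{At}\le\tfrac12\ell_t\quad(t\ge1),\qquad\text{and hence}\qquad\|gh\|\le A\max\{\|g\|,\|h\|\}.
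\end{equation}
Since $N\cap H_i$ has finite index in $H_i$, each $h\in H_i$ is a word of length $\lesssim|h|_i$ in $S_i$, times an element of a fixed finite set. Therefore
\begin{equation}\label{ellH}
\ell_t(h)\lesssim|h|_i/L_i(t)+t^{-1/2}\qquad(h\in H_i,\ 0\le i\le k).
\end{equation}

Next fix a set $U\ni e$ of coset representatives of $N$ in $G$, and a finite symmetric generating set $\Xi_0$ of $N$. For $i\ge1$ put $\Xi_i=\{usu^{-1}:u\in U,\ s\in S_i\}$. The disjoint union of $\Xi_0,\dots,\Xi_k$ is our alphabet $\Xi$ for $N$.

A \emph{formal commutator} is either a letter or an expression $[a,b]$ in two formal commutators. It is evaluated in $N$ by the rule $[a,b]=a^{-1}b^{-1}ab$. Those involving more letters than the nilpotency class of $N$ evaluate to $e$. Let $\mathfrak C$ be the finite set consisting of the letters and all remaining formal commutators. Their weights at time $t$ are defined by
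\[
w_\xi(t)=L_i(t)\quad(\xi\in\Xi_i),\qquad w_{[a,b]}(t)=w_a(t)w_b(t).
\]

\begin{defin}[Volume function]\label{def-F}
For any family $w=(w_c)_{c\in\mathfrak C}$ of reals $w_c\ge1$, set
\[
V(w)=\exp\int_1^\infty\hl\big(\langle c:w_c\ge\lambda\rangle\big)\,\frac{d\lambda}{\lambda}.
\]
Define $\F(t)=V(w(t))$ for $t\ge1$, and $\F(t)=1$ for $0\le t<1$.
\end{defin}

The function $V$ is non-decreasing in $w$, and $V(Cw)=C^{\hl(N)}V(w)$ for $C\ge1$. So comparable families give comparable values of $V$. Also $\F$ is non-decreasing, and by \eqref{L} there is $D>0$ with
\begin{equation}\label{doub}
\lambda^{\hl(N)/2}\lesssim\F(\lambda t)/\F(t)\lesssim\lambda^D\qquad(t,\lambda\ge1).
\end{equation}
The upper bound extends to $0\le t<1$. We use it freely to change the argument of $\F$ by a constant factor.

\begin{rem}\label{rem-same}
Up to constants, these are the objects of \cite[Section 3.3]{CKSWZ}. There a letter $s$ has weight function $F_s=\max\{\Phi_i^{-1}:s\in S_i\}$, and $\|g\|_{\mathfrak F_G}$ is the least $t$ for which some word for $g$ uses each $s$ at most $F_s(t)$ times. Since $L_i\asymp\Phi_i^{-1}$ on $[1,\infty)$ and the alphabet is finite, \eqref{L} gives $\|g\|_{\mathfrak F_G}\asymp\|g\|$.

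Their volume function is $\prod_j\F_j^{\mathfrak r_j}$. Here $\F_1,\F_2,\dots$ represent, in increasing order, the $\asymp$-classes of the commutator weights. The exponent $\mathfrak r_j$ is the rank of the group generated by the commutators of class at least $j$, modulo those of higher class. To compare it with $\F$, normalize so that $1\le\F_1\le\F_2\le\cdots$, and put $w'_c=\F_j(t)$ for $c$ in class $j$. Additivity of $\hl$ gives $V(w')=\prod_j\F_j(t)^{\mathfrak r_j}$. Since $w'\asymp w(t)$, this is comparable to $\F(t)$. (Keeping only the heaviest copy of a repeated letter, as is done there, does not change the subgroups in Definition \ref{def-F}.)
\end{rem}

\subsection{Volume counting in the nilpotent subgroup}

Fix $t\ge1$. List $\mathfrak C$ as $c_1,\dots,c_m$ so that the weights satisfy $w_1\le\dots\le w_m$. They are integers, all at least $2$. The list depends on $t$, but $\mathfrak C$ has only finitely many orderings. \emph{A constant that depends only on the ordering is therefore uniform in $t$.}

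Each $\Xi_i$ is symmetric and $[a,b]^{-1}=[b,a]$. So the inverse of a formal commutator is represented by one of the same weight. It follows that, for all choices of signs,
\begin{equation}\label{comm}
[c_i^{\pm1},c_j^{\pm1}]\ \text{ is $e$, or is some $c_l$ with $w_l=w_iw_j$ and thus $l>\max\{i,j\}$.}
\end{equation}

Put $N_j=\langle c_j,\dots,c_m\rangle$, so that $N_1=N$ and $N_{m+1}=\{e\}$. By \eqref{comm} and the identity $c^{-1}bc=b[b,c]$, each $N_j$ is normal in $N$. The quotient $N_j/N_{j+1}$ is generated by $c_j$. Let $q_j\le\infty$ be its order, and let $J=\{j:q_j=\infty\}$. Every $g\in N$ then has unique \emph{coordinates}:
\[
g=c_1^{x_1}\cdots c_m^{x_m},\qquad x_j\in\mathbb Z,\qquad 0\le x_j<q_j\ \text{ for }j\notin J.
\]
Since $\hl(\langle c:w_c\ge\lambda\rangle)=\#\{j\in J:w_j\ge\lambda\}$, we have
\begin{equation}\label{FJ}
\F(t)=\prod_{j\in J}w_j.
\end{equation}

Give the letters $c_i^{\pm1}$ the cost $1/w_i$. For $g\in N_j$, let $\rho_j(g)$ be the least cost of a word for $g$ in the letters with $i\ge j$. Write $\rho=\rho_1$.

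\begin{lem}\label{lem-coord}
If $g\in N$ and $\rho(g)\le r$, the coordinates of $g$ satisfy $|x_j|\lesssim_rw_j$ for all $j$. Consequently $\#\{\rho\le r\}\lesssim_r\F(t)$.
\end{lem}

\begin{proof}
Let $g\in N_j$ with $\rho_j(g)\le r$. We show that $g=c_j^{x_j}g'$, where $g'\in N_{j+1}$, the coordinate $x_j$ satisfies $|x_j|\lesssim_rw_j$, and $\rho_{j+1}(g')\lesssim_r1$. Applying this for $j=1,\dots,m$ in turn proves the first assertion, and \eqref{FJ} gives the second.

If $b=c_i^{\pm1}$ with $i>j$ and $c=c_j^{\pm1}$, then $c^{-1}bc=b[b,c]$ costs at most $(1+1/w_j)/w_i$, by \eqref{comm}. So conjugation by $c_j^{\pm1}$ multiplies $\rho_{j+1}$ by at most $1+1/w_j$.

Write a word for $g$ of cost at most $r$ as $g_0c_j^{\eps_1}g_1\cdots c_j^{\eps_p}g_p$, where $\eps_i=\pm1$ and the $g_i$ are words in the later letters. Then $p\le rw_j$. With $y_i=\eps_{i+1}+\dots+\eps_p$, we have
\[
g=c_j^{y_0}g',\qquad g'=\prod_{i=0}^pc_j^{-y_i}g_ic_j^{y_i},\qquad \rho_{j+1}(g')\le(1+1/w_j)^{rw_j}\,r\le r\exp(r).
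\]
Since $|y_0|\le rw_j$, this settles the case $j\in J$.

If $j\notin J$, write $y_0=x_j+q_jz$ with $0\le x_j<q_j$ and $|z|\le rw_j$. The element $c_j^{q_j}$ is a word in the later letters whose length depends only on the ordering. Each of these letters costs at most $1/w_j$. Hence $\rho_{j+1}(c_j^{q_jz})\lesssim r$, and we absorb $c_j^{q_jz}$ into $g'$.
\end{proof}

Let $P$ be the symmetric set consisting of $e$ and all $\xi^x$ with $\xi\in\Xi$ and $|x|\le w_\xi$.

\begin{lem}\label{lem-gen}
For every $r$ there is an integer $Q$, independent of $t$, such that $\{\rho\le r\}\subset P^Q$.
\end{lem}

\begin{proof}
Put $N_{>\lambda}=\langle c:w_c>\lambda\rangle$. This is one of the $N_j$, so it is normal. We first show, by induction on the number of letters in $c\in\mathfrak C$, that
\begin{equation}\label{power}
c^z\in P^{Q_c}N_{>w_c}\qquad\text{for }|z|\le w_c,
\end{equation}
with $Q_c$ independent of $t$. For a letter take $Q_c=1$.

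Let $c=[a,b]$, $|x|\le w_a$ and $|y|\le w_b$. By induction there are $a'\in N_{>w_a}$ and $b'\in N_{>w_b}$ with $a^xa'\in P^{Q_a}$ and $b^yb'\in P^{Q_b}$. Work modulo $N_{>w_c}$. By \eqref{comm}, two members of $\mathfrak C$ commute in this quotient if the product of their weights exceeds $w_c$. So $c$ is central, $a'$ commutes with $b$ and $b'$, and $b'$ commutes with $a$. Therefore
\[
[a^xa',b^yb']\equiv[a^x,b^y]\equiv c^{xy}.
\]
Every integer $z$ with $|z|\le w_aw_b$ can be written as $x\cdot w_b+1\cdot y$ with $|x|\le w_a$ and $|y|\le w_b$. Thus \eqref{power} holds with $Q_c=4(Q_a+Q_b)$.

Now let $\rho(g)\le r$. We show by induction on $j$ that $g\in P^QN_j$ for some $Q\lesssim_r1$. The case $j=1$ is trivial, and the case $j=m+1$ is the lemma. Suppose $g=pg'$ with $p\in P^Q$ and $g'\in N_j$. Since $\rho\le1$ on $P$, we have $\rho(g')\le r+Q$. By Lemma \ref{lem-coord}, $g'\in c_j^xN_{j+1}$ with $|x|\lesssim_rw_j$. As $N_{>w_j}\subset N_{j+1}$, a bounded number of applications of \eqref{power} gives $g'\in P^{Q'}N_{j+1}$ with $Q'\lesssim_r1$.
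\end{proof}

\subsection{Passage to groups of polynomial volume growth}

Set $\K(t)=\bigcup_{i=0}^k\{h\in H_i:|h|_i\le L_i(t)\}$.

\begin{theo}\label{th-geo}
We have $\#B(t)\asymp\F(t)$ for $t>0$. Moreover, there is an integer $Q$ such that $B(t)\subset\K(t)^Q$ for all $t\ge1$.
\end{theo}

\begin{proof}
For $t<1$ we have $B(t)=\{e\}$, so let $t\ge1$. Take a word $g=s_1\cdots s_p$ of cost at most $1$. Let $u_j\in U$ represent the coset of $s_1\cdots s_j$, with $u_0=e$. Then
\[
g=\Big(\prod_{j=1}^pu_{j-1}s_ju_j^{-1}\Big)u_p.
\]
If $s_j$ is a letter of $S_i$ with $i\ge1$, then $u_j=u_{j-1}$ and the $j$-th factor belongs to $\Xi_i$. If $s_j$ is a letter of $S_0$, the factor lies in a fixed finite subset of $N$, so it is a word of bounded length in $\Xi_0$. Hence
\[
B(t)\subset\{\rho\le C\}\,U.
\]
Lemma \ref{lem-coord} now gives $\#B(t)\lesssim\F(t)$. Since $(usu^{-1})^x=us^xu^{-1}$, both $P$ and $U$ lie in a bounded power of $\K(t)$. So Lemma \ref{lem-gen} gives $B(t)\subset\K(t)^Q$.

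Finally, consider the elements $\prod_{j\in J}c_j^{x_j}$ with $0\le x_j<w_j$. They are distinct, there are $\F(t)$ of them, and they satisfy $\rho\le m$. By Lemma \ref{lem-gen} they lie in a bounded power of $\K(t)$. By \eqref{ellH} they satisfy $\ell_t\lesssim1$, so by \eqref{A} they lie in $B(Ct)$. Thus $\#B(Ct)\ge\F(t)$, and \eqref{doub} completes the proof.
\end{proof}

\section{Upper bounds on return probabilities}\label{s-up}

We begin with a pseudo-Poincar\'e inequality. The summation over scales in its proof is that of \cite[Proposition A.4]{SCZaop} and \cite[Proposition 3.3]{CKSWZ}.

\begin{pro}\label{pro-PP}
For all $f\in L^2(G)$ and $g\in G$, we have $\|f(\cdot\,g)-f\|_2^2\lesssim\|g\|\,\E(f)$.
\end{pro}

\begin{proof}
The function $\psi(g)=\|f(\cdot\,g)-f\|_2$ is subadditive. By Theorem \ref{th-geo} and \eqref{L}, it is enough to prove, for each $i$ and each integer $r\ge1$, that
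\[
\theta(r)^2\lesssim\Phi_i(r)\E(f),\qquad\text{where }\theta(r)=\max\{\psi(h):h\in H_i,\ |h|_i\le r\}.
\]
For $i=0$ this holds because each element of $S_0$ is a product of elements of the support of $\mu$.

Let $i\ge1$ and drop the index. Cutting a word into pieces of length at most $s$ shows that $\theta(r)/r\le2\theta(s)/s$ for integers $1\le s\le r$. Next, square the inequality $\psi(h)\le\psi(y)+\psi(y^{-1}h)$ and average over $y\in H$ with $|y|\le s$. This gives $\theta(s)^2\lesssim s^{-d}\sum_{|y|\le2s}\psi(y)^2$. Therefore
\[
\frac{\theta(r)^2}{\Phi(r)}\lesssim\frac{\theta(r)^2}{r^2}\sum_{s=1}^r\frac s{\phi(s)}
\lesssim\sum_{s\ge1}\frac{\theta(s)^2}{s\phi(s)}
\lesssim\sum_{y\in H}\psi(y)^2\sum_{s\ge\max\{1,|y|/2\}}\frac1{s^{d+1}\phi(s)}.
\]
By Potter's bounds the inner sum is $\lesssim\mu_i(y)\lesssim\mu(y)$. So the right side is $\lesssim\E(f)$.
\end{proof}

As in \cite{CSC}, compare $f$ with the average of its translates $f(\cdot\,g)$ over $g\in B(t)$. This average has $L^2$ norm at most $\|f\|_1(\#B(t))^{-1/2}$. Proposition \ref{pro-PP} thus gives the Nash inequality
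\begin{equation}\label{nash}
\|f\|_2\lesssim\F(t)^{-1/2}\|f\|_1+(t\,\E(f))^{1/2}\qquad(t>0).
\end{equation}

\begin{pro}\label{pro-up}
For all $n\ge0$, we have $\|\mu^{(n)}\|_2^2\le\|\mu^{(n)}\|_\infty\lesssim1/\F(n)$.
\end{pro}

\begin{proof}
Put $b_n=\F(n)^{1/2}\|\mu^{(n)}\|_2$. Apply \eqref{nash} to $f=T^n\mu^{(n)}$ with $t=\eps n$, where $0<\eps\le1$. By \eqref{spec} and \eqref{doub},
\[
b_{2n}\le C\eps^{-D/2}+C\sqrt\eps\,b_n\qquad(n\ge1).
\]
Choose $\eps$ with $C\sqrt\eps\le1/2$. Then $b_n$ is bounded along the powers of $2$. As $\|\mu^{(n)}\|_2$ is non-increasing, $b_n$ is bounded. Finally, $\|\mu^{(n)}\|_\infty\le\|\mu^{(\lfloor n/2\rfloor)}\|_2\|\mu^{(\lceil n/2\rceil)}\|_2$.
\end{proof}

\section{Lower bounds on return probabilities}\label{s-low}

\begin{lem}\label{lem-test}
For $t\ge1$, the function $\zeta_t=(1-\ell_t)_+$ is supported in $B(t)$ and satisfies $\E(\zeta_t)\lesssim t^{-1}\|\zeta_t\|_2^2$.
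\end{lem}

\begin{proof}
By \eqref{A}, $\zeta_t\ge1/2$ on $B(t/A)$. Hence $\|\zeta_t\|_2^2\gtrsim\#B(t)$ by Theorem \ref{th-geo}. The difference $|\zeta_t(xh)-\zeta_t(x)|$ is at most $\min\{1,\ell_t(h)\}$, and for given $h$ it vanishes outside a set of at most $2\#B(t)$ points $x$. So it suffices to show that
\[
\sum_h\min\{1,\ell_t(h)\}^2\mu_i(h)\lesssim1/t\qquad(0\le i\le k).
\]
For $i=0$ this is immediate from \eqref{ellH}. For $i\ge1$, the annulus $2^j\le1+|h|_i<2^{j+1}$ has $\mu_i$-mass $\lesssim1/\phi_i(2^j)$. With $L=L_i(t)$, \eqref{ellH} bounds the sum by a constant times
\[
\frac1t+\frac1{L^2}\sum_{1\le2^j\le L}\frac{4^j}{\phi_i(2^j)}+\sum_{2^j>L}\frac1{\phi_i(2^j)}
\lesssim\frac1t+\frac1{\Phi_i(L)}+\frac1{\phi_i(L)}\lesssim\frac1t.\qedhere
\]
\end{proof}

A test function of small energy confines the walk. This principle is due to Peres and Zheng \cite[Lemma 4.1]{PZ}. We include a direct proof.

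\begin{pro}\label{pro-exit}
For $n\ge1$ and $t>0$, we have $\Pp_e(\max_{j\le n}\|X_j\|>t)\lesssim n/t$.
\end{pro}

\begin{proof}
Let $t\ge1$, $B=B(t)$, $f=\zeta_t/\|\zeta_t\|_2$ and $T_B=\mathbf 1_BT\mathbf 1_B$. The operator $T_B$ is a self-adjoint contraction, and $x^n\ge1-n(1-x)$ on $[-1,1]$. Therefore
\begin{align*}
1-n\E(f)\le\langle T_B^nf,f\rangle
&=\Ee_e\sum_xf(x)f(xX_n)\mathbf 1_{\{xX_j\in B\text{ for all }j\le n\}}\\
&\le\Pp_e\big(X_j\in B^{-1}B\text{ for all }j\le n\big),
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Now $B^{-1}B\subset B(At)$ and $\E(f)\lesssim1/t$. This proves the assertion for radii at least $A$, and it is trivial for smaller ones.
\end{proof}

\begin{theo}\label{th-main}
Let $G$ have polynomial volume growth, let $\mu\in\mathcal P(G,\mathrm{reg})$, and let $\F$ be as in Definition \ref{def-F}. Then
\[
\mu^{(n)}(e)\asymp1/\F(n)\qquad(n\ge0).
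\]
If $G$ is infinite, then also $\Lambda(v)\asymp1/\F^{-1}(v)$ for $v\ge1$, where $\F^{-1}(v)=\inf\{t\ge1:\F(t)\ge v\}$.
\end{theo}

\begin{proof}
Proposition \ref{pro-up} is the upper bound on $\mu^{(n)}(e)$. By Proposition \ref{pro-exit} there is $C$ with $\mu^{(n)}(B(Cn))\ge1/2$ for all $n\ge1$. So
\[
\mu^{(2n)}(e)=\|\mu^{(n)}\|_2^2\ge\frac1{4\,\#B(Cn)}\gtrsim\frac1{\F(n)}.
\]
For odd times use $\mu^{(2n+1)}(e)\ge\mu(e)\mu^{(2n)}(e)$.

If $G$ is infinite, then $\hl(N)\ge1$. Let $\tau=\F^{-1}(v)$ and let $\lambda$ be a large constant. By \eqref{doub}, $\F(\lambda\tau)\gtrsim\sqrt\lambda\,v$. If $f$ is supported on at most $v$ points, then $\|f\|_1\le\sqrt v\,\|f\|_2$. So \eqref{nash} with $t=\lambda\tau$ gives $\Lambda(v)\gtrsim1/\tau$.

Conversely, if $\tau\ge\lambda$, then $\#B(\tau/\lambda)\le v$ by Theorem \ref{th-geo} and \eqref{doub}. In this case Lemma \ref{lem-test} gives $\Lambda(v)\lesssim1/\tau$. If $\tau<\lambda$, use $\Lambda(v)\le\E(\delta_e)\le1$.
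\end{proof}

By Remark \ref{rem-same}, this contains \cite[Theorem 4.3]{CKSWZ}.

\begin{proof}[Proof of Theorem \ref{th-power}]
Here $w_c(t)\asymp t^{\omega_c}$, where $\omega_\xi=1/2$ on $\Xi_0$, $\omega_\xi=1/\alpha_i$ on $\Xi_i$ for $i\ge1$, and $\omega_{[a,b]}=\omega_a+\omega_b$. Substituting $\lambda=t^u$ in Definition \ref{def-F} gives $\F(t)\asymp t^d$ for $t\ge1$, with
\[
d=\int_0^\infty\hl\big(\langle c:\omega_c\ge u\rangle\big)\,du.\qedhere
\]
\end{proof}

\section{Near-diagonal estimates and control}\label{s-con}

\begin{theo}\label{th-control}
Let $\mu\in\mathcal P(G,\mathrm{reg})$. There is $\eta\in(0,1]$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item[(a)] For $m\ge0$ and $x,y\in G$,
\[
|\mu^{(n+m)}(xy)-\mu^{(n)}(x)|\lesssim\Big(\frac mn+\sqrt{\frac{\|y\|}n}\Big)\frac1{\F(n)}.
\]
\item[(b)] If $\|g\|\le\eta n$, then $\mu^{(n)}(g)\asymp1/\F(n)$.
\item[(c)] For each $\delta\in(0,\eta/A]$ there are $\eps,\gamma>0$, independent of $n$, such that
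\[
\Pp_x\Big(\max_{j\le n}\|X_j\|\le\gamma n,\ \|X_n\|\le\delta n\Big)\ge\eps\qquad\text{for all }x\in B(\eta n/A).
\]
\item[(d)] Let $\kappa\ge1$. Then $\mu^{(n)}(g)\gtrsim_\kappa1/\F(n)$ whenever $\|g\|\le\kappa n$ and $\mu^{(n)}(g)>0$. The last condition is automatic for $n\ge n_0(\kappa)$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) We follow \cite{HSC}. Put $\Delta_n=\mu^{(n+m)}(\cdot\,y)-\mu^{(n)}$. Write $\mu^{(n)}=T^{\lceil n/2\rceil}\mu^{(\lfloor n/2\rfloor)}$ and use \eqref{spec} with Propositions \ref{pro-PP} and \ref{pro-up}. This gives
\begin{equation}\label{L2}
\begin{split}
\|\Delta_n\|_2&\le m\|(I-T)\mu^{(n)}\|_2+\|\mu^{(n)}(\cdot\,y)-\mu^{(n)}\|_2\\
&\lesssim\big(m/n+\sqrt{\|y\|/n}\big)\F(n)^{-1/2}.
\end{split}
\end{equation}
Since $\Delta_n=\mu^{(\lfloor n/2\rfloor)}*\Delta_{\lceil n/2\rceil}$, the Cauchy--Schwarz inequality gives (a).

(b) Take $m=0$ and $x=e$ in (a), and use Theorem \ref{th-main}.

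(c) If $y\in B(\delta n)$, then $\|x^{-1}y\|\le\eta n$. Summing (b) over these $y$ gives $\Pp_x(\|X_n\|\le\delta n)\gtrsim_\delta1$. For $\gamma\ge1$, Proposition \ref{pro-exit} and \eqref{A} give $\Pp_x(\max_{j\le n}\|X_j\|>\gamma n)\lesssim1/\gamma$. Take $\gamma$ large.

(d) Bounded $n$ involve only finitely many $g$, so it suffices to prove the lower bound for large $n$. Call $(g,j)$ \emph{$\eps$-good} if $j\ge n/4$ and $\mu^{(j)}(g)\ge\eps/\F(n)$.

Suppose that $(g,j)$ and $(g',j')$ are $\eps$-good. By (a) and symmetry, there is $\delta=\delta(\eps)>0$ such that $\mu^{(j)}(gy)$ and $\mu^{(j')}(y^{-1}g')$ are at least $\eps/(2\F(n))$ for all $y\in B(\delta n)$. Summing their product over $y$ shows that $(gg',j+j')$ is $\eps'$-good, with $\eps'>0$ depending only on $\eps$. We call this the product rule.

Let $\|g\|\le\kappa n$. Then $\ell_{\eta n}(g)\lesssim_\kappa1$ by \eqref{L}. Every letter costs at most $1/2$, so $g\in B(\eta n)^M$ with $M=M(\kappa)$. By (b) and the product rule, there is $\eps=\eps(\kappa)>0$ such that $(g,j)$ is $\eps$-good for every $j\in[(M+1)n,(M+2)n]$.

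To return to time $n$ we use Carne's identity \cite{Car}. Let $Y_s$ be simple random walk on $\mathbb Z$ at time $s$. Then $\cos^s\vartheta=\Ee\cos(Y_s\vartheta)$, which expresses $x^s$ as an average of Chebyshev polynomials. Keep only the terms with $|Y_s|\le K$. We obtain a polynomial $\pi(x)=\sum_{i=0}^K\pi_ix^i$ with $\sum|\pi_i|\lesssim_K1$ and
\[
|x^s-\pi(x)|\le\Pp(|Y_s|>K)\le s/K^2\qquad(|x|\le1).
\]
For $n\ge4K$, put $a=\lceil n/4\rceil$ and $b=\lfloor n/(4K)\rfloor$. Choose $s$ so that $a+sb\in[(M+1)n,(M+2)n]$. Then $s\le8K(M+2)$, so $R=T^{sb}-\pi(T^b)$ has norm at most $8(M+2)/K$ on $L^2(G)$. As $R\mu^{(a)}=\mu^{(\lfloor a/2\rfloor)}*R\mu^{(\lceil a/2\rceil)}$, Proposition \ref{pro-up} gives
\[
\Big|\mu^{(a+sb)}(g)-\sum_{i=0}^K\pi_i\,\mu^{(a+ib)}(g)\Big|\le\frac{C(M+2)}{K\,\F(n)}.
\]
Fix $K=K(\kappa)$ so that $C(M+2)/K\le\eps/2$. Then $(g,j)$ is $\eps''(\kappa)$-good for some $j=a+ib\in[n/4,3n/4]$. The product rule, applied to $(g,j)$ and $(e,n-j)$, finishes the proof.
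\end{proof}

\begin{rem}
Theorem 5.5 of \cite{CKSWZ} is expressed through a norm comparable to a fixed power $\|\cdot\|^{\omega_*}$, which amounts to a change of units. Its item (1) follows from Theorems \ref{th-geo} and \ref{th-main}, and item (2) is Proposition \ref{pro-PP}. Items (3) and (4) are (a) and (b). Item (5), control, follows from Proposition \ref{pro-exit}.

Item (6), strong control in the sense of \cite{SCZ0}, follows from Proposition \ref{pro-up}, (c) and (d). Indeed, if the constant $\gamma_1$ in the definition of strong control is small, the ball appearing there lies between $B(\delta n)$ and $B(\eta n/A)$ for a fixed $\delta>0$. The proviso $\mu^{(n)}(g)>0$ is not written in \cite{CKSWZ}, but it is necessary: take $\mu$ finitely supported on an infinite group, $n$ fixed and $\kappa$ large.
\end{rem}

\section{H\"older continuity of caloric functions}\label{s-hol}

\begin{theo}\label{th-holder}
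Let $\mu\in\mathcal P(G,\mathrm{reg})$, and put $\beta=1/(2D+4)$ with $D$ as in \eqref{doub}.
\begin{enumerate}
\item[(a)] For $n\ge1$, $m\ge0$ and $y\in G$,
\[
\sum_{x\in G}|\mu^{(n+m)}(xy)-\mu^{(n)}(x)|\lesssim\Big(\frac{m+\|y\|}n\Big)^{2\beta}.
\]
\item[(b)] Let $W\subset G$. Let $u$ be bounded on $\{0,\dots,n_*\}\times G$, with $u_{j+1}=u_j*\mu$ on $W$ for $0\le j<n_*$. If $0<t\le n_1\le n_2\le n_*$ and $x_1B(t)\cup x_2B(t)\subset W$, then
\[
|u_{n_1}(x_1)-u_{n_2}(x_2)|\lesssim\Big(\frac{n_2-n_1+\|x_1^{-1}x_2\|}t\Big)^\beta\|u\|_\infty.
\]
\end{enumerate}
\end{theo}

\begin{proof}
(a) We may assume that $\delta=(m+\|y\|)/n$ lies in $(0,1]$. Let $\lambda\ge1$. By Cauchy--Schwarz, \eqref{L2} and \eqref{doub}, the terms with $x\in B(A\lambda n)$ contribute $\lesssim\lambda^{D/2}\sqrt\delta$. For all other $x$, both $\|x\|$ and $\|xy\|$ exceed $\lambda n$. By Proposition \ref{pro-exit}, these terms contribute $\lesssim1/\lambda$. Take $\lambda=\delta^{-1/(D+2)}$.

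(b) Assume $\|u\|_\infty=1$. Put $m=n_2-n_1$, $y=x_1^{-1}x_2$ and $r=m+\|y\|$. Either $r=0$ or $r\ge1$, so we may assume $1\le r\le t$. Let $n=\lfloor\sqrt{rt}\rfloor$ and $v=u_{n_1-n}$. Note that $m\le n\le t$.

Start the walk at $e$. The process $j\mapsto u_{n_1-j}(x_1X_j)$, stopped when $x_1X_j$ leaves $W$, is a martingale. At time $n$ it equals $v(x_1X_n)$, unless the walk has left $B(t)$. The same argument applies to $(n_2,x_2)$ with $n+m$ steps. Proposition \ref{pro-exit} therefore gives
\[
|u_{n_1}(x_1)-T^nv(x_1)|+|u_{n_2}(x_2)-T^{n+m}v(x_2)|\lesssim n/t.
\]
On the other hand, by (a),
\[
|T^nv(x_1)-T^{n+m}v(x_2)|\le\sum_z|\mu^{(n)}(z^{-1}x_1)-\mu^{(n+m)}(z^{-1}x_1y)|\lesssim(r/n)^{2\beta}.
\]
Both $n/t$ and $r/n$ are at most $2\sqrt{r/t}$, and the result follows.
\end{proof}

\begin{rem}
The caloric functions of \cite[Theorem 6.8]{CKSWZ} solve the same equation with time reversed. That theorem follows from (a) and (b) on taking $t$ to be a small multiple of $R^{1/\omega_*}$, where $R$ is the radius of the inner cylinder there.
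\end{rem}

\end{document}
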